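\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title{A short construction of plane sets invisible in finitely many directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Plakhov proved that mirrors placed in an arbitrarily thin ring around a disc can make it invisible in any finite set of directions whose mutual angles are commensurable with $\pi$. We give a short elementary proof. Almost every ray that enters a regular polygon does so through a gap of a Cantor set on its boundary. Each gap acts as a pinhole and separates the incident flows, after which parabolic and flat mirrors suffice.
\end{abstract}

\section{Introduction}

An opaque object is hidden from an observer if light is led around it and then put back on its original course. Much of the work on this question uses refracting media. In billiard invisibility only mirrors are allowed.

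Let $B\subset\R^2$ be a bounded set whose connected components are closed domains with piecewise smooth boundary. A particle moves outside $B$ with unit speed and is reflected elastically at regular points of the boundary. Its trajectory is \emph{invisible} if it is defined for all times, has finitely many reflections, and its first and last half-lines lie on one straight line and have the same direction. The set $B$ is \emph{invisible along} a unit vector $v$ if, for almost every line parallel to $v$, the particle arriving along this line with velocity $v$ has an invisible trajectory.

We recall some earlier results.

\begin{itemize}
\item Aleksenko and Plakhov \cite{AP} found bodies invisible in one direction.
\item Plakhov and Roshchina constructed plane bodies invisible in any two directions \cite{PRfractal} and bodies invisible from two points \cite{PRpoints}. They also showed that invisibility in all directions is impossible \cite{PRall}.
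\item Burdzy and Kulczycki \cite{BK} built a finite system of segments that intercepts most rays crossing a disc and lets most of them out with the same direction and an arbitrarily small shift.
\end{itemize}

Our purpose is to give a new proof of the main theorem of \cite{P}.

\begin{theorem}[Plakhov]\label{t1}
Let finitely many unit vectors in $\R^2$ be given, all angles between them being rational multiples of $\pi$, and let $D_1\subset D_2$ be different concentric discs. Then there is a set $B$ with $D_1\subset B\subset D_2$ that is invisible along each of these vectors. It has countably many connected components, each of which is a domain with piecewise smooth boundary.
\end{theorem}

The only proof known to us is the original one. There all the flows fall on the same circular hollows. Secondary mirrors are found from a differential equation near the caustics, and extra screens protect them from the wrong flows. The added pieces are visible in their turn, so the construction is applied to them again, infinitely many times.

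We keep several ideas of \cite{P}: a regular polygon, the compression of a flow, its transport in a thin polygonal ring, and the pairing of flows by symmetry. Our triangles $T(I)$ are a variant of the semi-shadows of that paper. Confocal parabolas are used for compression in \cite{PRfractal,P}, and reflection symmetry also gives invisibility in Bialy's work on Riemannian metrics \cite{Bi}. The new step is to separate the flows \emph{before} their first reflection, as a camera obscura does, using the gaps of a Cantor set as apertures. The hollows, caustics, differential equation and screens are then not needed, and no mirror has to be hidden afterwards. No result of the cited papers is used below.

\section{Reformulation of Theorem \ref{t1} and the idea of the proof}

Choose $n\ge2$ such that all the given angles are multiples of $\pi/n$, and so large that a regular $2n$-gon $P$ inscribed in $D_2$ contains the closure of $D_1$ in its interior. Rotate $P$ so that one of the given vectors is parallel to a side. Then each of them is parallel to a side, and Theorem \ref{t1} follows from the next statement.

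\begin{theorem}\label{t2}
Let $P$ be a regular $2n$-gon, $n\ge 2$, let $V$ be the set of the $2n$ unit vectors parallel to its sides, and let $D$ be a closed disc in its interior. There is a set $B$ with $D\subset B\subset\operatorname{int}P$ that is invisible along every vector of $V$. Its components are $D$ and countably many closed domains, each bounded by at most four line segments and arcs of parabolas.
\end{theorem}

Imagine that $\partial P$ is a wall with one small window. Parallel flows of different directions that pass through the window soon move apart, so each can be met by its own parabolic mirror. A second, tiny parabola turns the focused flow into a very thin parallel one. Flat mirrors carry it along $\partial P$ to the axis of symmetry perpendicular to the original direction, which it crosses at a right angle. A symmetric copy of these mirrors then returns every ray to its original line (Fig.~\ref{f1}).

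\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[gray] (22.5:2.165)--(67.5:2.165)--(112.5:2.165)--(157.5:2.165)--(202.5:2.165)--(247.5:2.165)--(292.5:2.165)--(337.5:2.165)--cycle;
\filldraw[fill=gray!25] (0,0) circle (1.3);
\draw[dashed] (0,-2.3)--(0,2.3) node[above] {$L_u$};
\draw[red,thick,->] (-3.4,0.2)--(-2.6,0.2);
\draw[red,thick,->] (-2.6,0.2)--(-1.5,0.2)--(-1.75,0.45)--(-1.75,0.725)--(-0.725,1.75)--(0.725,1.75)--(1.75,0.725)--(1.75,0.45)--(1.5,0.2)--(3.4,0.2);
\node at (-2.9,0.5) {$u$};
\node at (-0.5,-0.3) {$D$};
\node at (1.8,-1.6) {$P$};
\end{tikzpicture}
\caption{A trajectory symmetric about $L_u$. The mirrors are not drawn.}
\label{f1}
\end{figure}

We open a window in the middle of each side, then in the middle of each remaining piece of wall, and so on. The construction is self-similar, so each window has a cell of its own behind it in which to place the parabolas. In the end the windows fill almost all of $\partial P$, and no wall is left.

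\section{Two lemmas on guiding a flow}

Given a point $F$, a unit vector $u$ and $p>0$, the equation
\begin{equation}\label{par}
|z-F|+\langle z-F,u\rangle=p
\end{equation}
defines a parabola with focus $F$. Its \emph{inside} is the convex region where the left-hand side is less than $p$. A particle coming from infinity with velocity $u$ travels inside the parabola, meets it at exactly one point, and is reflected towards $F$. Conversely, a particle leaving $F$ with any velocity other than $-u$ is reflected once and then travels inside the parabola with velocity $-u$.

For a compact arc $\gamma$ of the parabola and $\tau>0$, we call
\[
\{F+t(z-F):\ z\in\gamma,\ 1\le t\le1+\tau\}
\]
the \emph{parabolic mirror} on $\gamma$ of thickness $\tau$. It is a closed domain bounded by two parabolic arcs and two segments, and it contains no point inside the parabola.

The first lemma describes what happens behind a window. In the $(x,y)$-plane put
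\[
U=\{(\cos(j\pi/n),\,\sin(j\pi/n)):\ j=1,\dots,n-1\}.
\]
For $u\in U$ let $m_u$ be the point of the ray $\{tu:t>0\}$ with $y=5$. Fix $b>1$ so large that all the points $m_u$ lie in the rectangle $R$ below, and define $\Phi$ by
\[
R=\{|x|<b,\ 4<y<6\},\qquad \Phi=\{|x|=b,\ 3\le y\le4\}.
\]
For $u\in U$ and $F\in\Phi$, take the parabola \eqref{par} that passes through $m_u$. Here $p>0$, because $m_u-F$ and $u$ both have positive second coordinate. Let $z(x)$ be the point where the line through $(x,0)$ parallel to $u$ meets this parabola. For $\delta\in(0,1)$, let $M(u,F)$ be the parabolic mirror of thickness $\delta$ on the arc $\{z(x):|x|\le\delta\}$. These definitions are compatible with the symmetry $x\mapsto-x$.

\begin{lemma}\label{l1}
There is $\delta\in(0,1)$ such that the following holds for every choice of points $F_u\in\Phi$, $u\in U$. The mirrors $M(u,F_u)$ are pairwise disjoint and lie in $R$. A particle starting at $(x,0)$, $|x|<\delta$, with velocity $u\in U$ is reflected by $M(u,F_u)$ and reaches $F_u$ without any other contact with these mirrors.
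\end{lemma}

\begin{proof}
The point $z(x)$ depends continuously on $(x,F)$, and $z(0)=m_u$. Since $\Phi$ is compact, $M(u,F)$ shrinks to $m_u$ as $\delta\to0$, uniformly in $F$. The points $m_u$ are distinct and lie in $R$, which proves the first assertion for small $\delta$.

The path from $(x,0)$ through $z(x)$ to $F_u$ runs inside the parabola except at $z(x)$, so it touches $M(u,F_u)$ only there. For small $\delta$ it lies in an arbitrarily small neighborhood of the compact set
\[
K_u=[0,m_u]\cup\bigcup_{F\in\Phi}[m_u,F].
\]
The only point of $K_u$ on the line $y=5$ is $m_u$. Hence $K_u$ is at positive distance from every $m_{u'}$ with $u'\ne u$, and for small $\delta$ the path misses the other mirrors.
\end{proof}

The second lemma says that a focused flow can be led along a broken line by arbitrarily small mirrors.

\begin{lemma}\label{l2}
Let $\Gamma=A_0A_1\dots A_r$ be a broken line without self-intersections in which consecutive links are not parallel. Let $L$ be the line through $A_r$ perpendicular to the last link. Let $\Omega$ be a closed arc of unit vectors not containing the direction $e$ of the link $A_0A_1$, and let $w>0$.

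Then there are pairwise disjoint mirrors $N_0,\dots,N_{r-1}$ with the following properties. Each $N_i$ lies within distance $w$ of $A_i$. The mirror $N_0$ is parabolic and lies in $\{A_0+t\omega:t>0,\ \omega\in\Omega\}$, and the others are triangles. A particle leaving $A_0$ with velocity in the interior of $\Omega$ is reflected by $N_0,\dots,N_{r-1}$ in turn and then meets $L$ at a right angle. On the way it stays within distance $w$ of $\Gamma$ and has no other contact with these mirrors.
\end{lemma}

\begin{proof}
Take the parabola \eqref{par} with $F=A_0$, $u=-e$ and small $p$. Let $N_0$ be the mirror of thickness $1$ on the arc seen from $A_0$ in the directions $\Omega$. It lies at distance less than $Cp$ from $A_0$, where $C$ does not depend on $p$. After reflection by $N_0$ the particles have velocity $e$ and are at distance less than $Cp$ from the line $A_0A_1$.

For $0<i<r$ let $\lambda_i$ be the external bisector of the angle at $A_i$. The symmetry about $\lambda_i$ takes the directed line $A_{i-1}A_i$ to the directed line $A_iA_{i+1}$. So a particle moving parallel to the first line, at distance less than $Cp$ from it, is reflected by $\lambda_i$ into a particle moving parallel to the second line, at the same distance from that line. The point of reflection is at distance less than $C'p$ from $A_i$, where $C'$ does not depend on $p$. Let $N_i$ be the equilateral triangle whose base is the segment of $\lambda_i$ with midpoint $A_i$ and length $2C'p$, placed on the side of $\lambda_i$ opposite to the two links.

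As $p\to0$, the mirrors shrink to the vertices, the segment from $A_0$ to $N_0$ shrinks to $A_0$, and the later segments of the paths converge uniformly to the links of $\Gamma$. Since $\Gamma$ has no self-intersections, for small $p$ the mirrors are disjoint and each segment can meet only the mirrors at its own ends. It touches these only at its endpoints, because it runs inside the parabola in the case of $N_0$, and on the side of $\lambda_i$ opposite to $N_i$ in the other cases. The distance bounds also hold for small $p$.
\end{proof}

From now on $b$ and $\delta$ are fixed.

\section{Constructing a hierarchy of windows and cells}

Let $O$ be the center of $P$ and $\ell$ the length of its sides. The \emph{depth} of a point $z\in P$ is $\rho(z)=\dist(z,\partial P)$. Fix $a\ge9b$ so large that
\begin{equation}\label{deep}
6s_0<\dist(D,\partial P),\qquad\text{where } s_0=\frac{\ell}{2a}.
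\end{equation}

The sides of $P$ are the \emph{intervals of generation $0$}. From each interval $I$ of generation $k$ remove the concentric open interval of length $(\delta/a)|I|$, called the \emph{window} of $I$. The two remaining closed intervals are of generation $k+1$. Denote the length of an interval of generation $k$ by $2as_k$. Then
\begin{equation}\label{half}
s_{k+1}<s_k/2 .
\end{equation}
The total length of generation $k$ is $2n\ell(1-\delta/a)^k$, which tends to $0$. Therefore \emph{almost every point of $\partial P$ lies in a window}.

To an interval $I$ of generation $k$ we attach Cartesian coordinates $(x,y)$ with origin at its midpoint and unit of length $s_k$. The $x$-axis runs along $I$, in either direction, and the $y$-axis points into $P$. In these coordinates $I=[-a,a]\times\{0\}$, its window is $(-\delta,\delta)\times\{0\}$, and the directions of $V$ that point into $P$ across $I$ form the set $U$. Define an open triangle and an open convex pentagon by
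\[
T(I)=\{y>0,\ |x|<a-by\},\qquad W(I)=T(I)\cap\{|x|<\delta+by\}.
\]
We call $W(I)$ the \emph{cell} of $I$ (Fig.~\ref{f2}). We need three properties of the cells.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\fill[gray!25] (-0.4,0)--(0.4,0)--(3.2,1.4)--(0,3)--(-3.2,1.4)--cycle;
\draw[gray] (-6,0)--(0,3)--(6,0);
\draw[gray] (0.4,0)--(3.2,1.4) (-0.4,0)--(-3.2,1.4);
\draw[very thick] (-6,0)--(-0.4,0) (0.4,0)--(6,0);
\draw[red,->] (0.21,-0.7)--(-0.63,2.1)--(1.741,1.432)--(6,1.432);
\draw[red,->] (-0.21,-0.7)--(0.63,2.1)--(-1.734,1.212)--(-6,1.212);
\draw[line width=1.6pt] (-0.784,1.943)--(-0.476,2.257);
\draw[line width=1.6pt] (0.791,1.950)--(0.469,2.250);
\draw[line width=1.6pt] (1.622,1.448)--(1.860,1.416);
\draw[line width=1.6pt] (-1.616,1.233)--(-1.852,1.191);
\node at (0,2.55) {\small $W(I)$};
\node at (-3.2,0.45) {\small $T(I')$};
\node at (3.2,0.45) {\small $T(I'')$};
\node at (-3.2,-0.35) {$I'$};
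\node at (3.2,-0.35) {$I''$};
\end{tikzpicture}
\caption{The cell of $I$, not to scale. Two rays enter through the window, and each is reflected by a main mirror and a small mirror.}
\label{f2}
\end{figure}

\begin{enumerate}
\item[(a)] \emph{The cells are pairwise disjoint, and $\rho=s_ky$ in a cell of generation $k$.} Indeed, since $b>1$, the base angles of $T(I)$ are less than $\pi/4$, and hence less than half the angle of $P$. So for a side $S$ the triangle $T(S)$ lies in the open triangle with base $S$ and apex $O$, where the depth is the distance to the line of $S$. In particular, the triangles of different sides are disjoint. Further, if $I'$ and $I''$ are the two intervals of the next generation in $I$, then $W(I)$, $T(I')$ and $T(I'')$ are disjoint subsets of $T(I)$. The claim follows by induction.

\item[(b)] \emph{A point of $\operatorname{int}P$ on a segment joining $O$ to a vertex of $P$ has a neighborhood that meets no cell.} By the same comparison of angles, the closures of the triangles $T(S)$ meet these segments only at the vertices of $P$.

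\item[(c)] \emph{The cell $W(I)$ contains $R$ and $\Phi$, and the window of $I$ lies on its boundary.} Indeed, for $3\le y\le6$ both $a-by$ and $\delta+by$ are at least $3b$.
\end{enumerate}

\section{Constructing the invisible set}

For $u\in V$ let $L_u$ be the line through $O$ perpendicular to $u$, let $\sigma_u$ be the symmetry about $L_u$, and put $E_u=\{z:\langle z-O,u\rangle<0\}$. The line $L_u$ is the perpendicular bisector of the two sides of $P$ parallel to $u$. Thus $\sigma_u$ preserves $P$ and permutes the intervals, windows and cells of each generation.

A \emph{beam} is a pair $(I,u)$, where $I$ is an interval of some generation and $u\in V$ points into $P$ across $I$. Its particles are those that enter the window of $I$ with velocity $u$. The side containing $I$ lies in $E_u$, and so does $W(I)$. The \emph{partner} of $(I,u)$ is the beam $(\sigma_uI,-u)$. This divides the beams of each generation into finitely many pairs.

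To the pairs of generation $k$ assign pairwise disjoint nonempty open intervals $J\subset(3s_k,4s_k)$. The ring $\{z\in P:\rho(z)\in J\}$ is the \emph{lane} of the corresponding pair. By \eqref{half}, the ranges $(3s_k,6s_k)$ are disjoint for different $k$. Together with \eqref{deep}, this gives:
\begin{enumerate}
\item[(d)] \emph{The lanes of all generations are disjoint from one another, from $D$, and from all the rings $\{4s_k<\rho<6s_k\}$.}
\end{enumerate}

We now place the mirrors of one pair, of generation $k$. Choose a member $(I,u)$ of the pair and a number $d\in J$. In the coordinates of $I$ put $F=(b,d/s_k)\in\Phi$. The \emph{main mirror} of the beam is $M(u,F)$. Its reflecting arc lies in $R$, so the vectors pointing from this arc to $F$ have positive $x$-component and negative $y$-component. Their directions form a closed arc $\Omega$.

Let $\Gamma$ be the part of the polygonal line $\{\rho=d\}$ that starts at $F$ in the direction of the $x$-axis and ends at its first point on $L_u$. Its last link is parallel to $u$, and hence perpendicular to $L_u$. Its inner vertices lie in $E_u$, on segments joining $O$ to vertices of $P$. Apply Lemma \ref{l2} to $\Gamma$ and $\Omega$. Call $N_0$ the \emph{small mirror} of the beam and the other $N_i$ its \emph{corner mirrors}. The small mirror lies in $\{x>b\}$. By (b) and (c), we can take $w$ so small that the following two conditions hold.
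\begin{enumerate}
\item[(e)] \emph{The small mirror lies in $W(I)\cap\{|x|>b\}$, and the corner mirrors meet no cell.}
\item[(f)] \emph{The small and corner mirrors lie in the lane of the pair and in $E_u$. The paths from $F$ to $L_u$ given by Lemma \ref{l2} lie in this lane and in the closure of $E_u$.}
\end{enumerate}
The last inclusion holds because all vertices of these paths lie in the closure of $E_u$.

To the partner beam assign the images of all these mirrors under $\sigma_u$. In the coordinates of $\sigma_uI$, its main mirror is again one of the mirrors of Lemma \ref{l1}, with focus $\sigma_uF\in\Phi$. By symmetry, (e), (f) and the conclusion of Lemma \ref{l2} hold for the partner too. Thus every beam has its mirrors, and Lemma \ref{l1} applies to the $n-1$ main mirrors in each cell.

Let $B$ be the union of $D$ and the mirrors of all beams. Clearly $D\subset B\subset\operatorname{int}P$. The next two lemmas complete the proof of Theorem \ref{t2}.

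\begin{lemma}\label{l3}
The connected components of $B$ are $D$ and the individual mirrors.
\end{lemma}

\begin{proof}
Main mirrors in different cells are disjoint by (a), and those in the same cell are disjoint by Lemma \ref{l1}. A main mirror of generation $k$ lies in $\{4s_k<\rho<6s_k\}$, so it misses $D$ by \eqref{deep} and misses all lanes by (d). Every other mirror lies in the lane of its pair. Within one lane, the mirrors of one beam are disjoint by Lemma \ref{l2}, and $L_u$ separates them from those of the partner. So all the pieces of $B$ are disjoint.

Each generation has finitely many mirrors, all at depth less than $6s_k$, and $s_k\to0$. Hence a compact subset of $\operatorname{int}P$ meets only finitely many pieces. Each piece is therefore a compact connected set at positive distance from the union of the others.
\end{proof}

\begin{lemma}\label{l4}
The set $B$ is invisible along every $u\in V$.
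\end{lemma}

\begin{proof}
A line that misses $\operatorname{int}P$ misses $B$. Almost every other line with direction $u$ enters $P$ at a point $q$ in the window of some interval $I$, and then $(I,u)$ is a beam. Lemmas \ref{l1} and \ref{l2} give a path that goes from $q$ to the main mirror of this beam, then to its focus $F$, and then by way of its small and corner mirrors to a point $Q\in L_u$. We check that nothing obstructs this path.

The part from $q$ to $F$ lies, apart from $q$, in $W(I)$, by (c) and the convexity of the cell. It also lies in the strip $|x|\le b$ and at depth less than $6s_0$. By (a), (e) and \eqref{deep}, it misses all corner mirrors, all small mirrors, the main mirrors of other cells, and $D$. By Lemma \ref{l1}, it has only the intended contact with the main mirrors in $W(I)$.

The part from $F$ to $Q$ lies in the lane of the pair and in the closure of $E_u$, by (f). The only pieces of $B$ that meet this lane are the small and corner mirrors of the pair. Those of the partner lie in the opposite open half-plane $E_{-u}$. By Lemma \ref{l2}, the path has only the intended contacts with those of the beam itself.

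Thus the particle does follow this path, and it meets $L_u$ at $Q$ at a right angle. The same argument applies to the particle of the partner beam that enters at $\sigma_uq$ with velocity $-u$. Its path is the image of the first one under $\sigma_u$, so it arrives at $Q$ at a right angle from the other side. Traversed backwards, it is the continuation of the first path.

The whole trajectory therefore has finitely many reflections and is symmetric about $L_u$. Its first half-line lies on a line parallel to $u$, and $\sigma_u$ maps this line to itself. Hence the particle leaves along the same line with velocity $u$, and its trajectory is invisible.
\end{proof}

This proves Theorem \ref{t2}, and with it Theorem \ref{t1}.

\begin{thebibliography}{9}

\bibitem{AP} A. Aleksenko and A. Plakhov, \emph{Bodies of zero resistance and bodies invisible in one direction}, Nonlinearity \textbf{22} (2009), 1247--1258.

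\bibitem{Bi} M. Bialy, \emph{A remark on the number of invisible directions for a smooth Riemannian metric}, arXiv:1305.2736.

\bibitem{BK} K. Burdzy and T. Kulczycki, \emph{Invisibility via reflecting coating}, arXiv:1205.3735.

\bibitem{P} A. Plakhov, \emph{Plane sets invisible in finitely many directions}, arXiv:1510.06079.

\bibitem{PRall} A. Plakhov and V. Roshchina, \emph{Invisibility in billiards}, arXiv:1009.1104.

\bibitem{PRfractal} A. Plakhov and V. Roshchina, \emph{Fractal bodies invisible in 2 and 3 directions}, arXiv:1107.5667.

\bibitem{PRpoints} A. Plakhov and V. Roshchina, \emph{Bodies with mirror surface invisible from two points}, arXiv:1304.4005.

\end{thebibliography}

\end{document}
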